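\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gr}{D_{\rho(\cdot)}}
\newcommand{\Hr}{H^{\rho(\cdot),p}(\Omega)}
\newcommand{\Hrm}{H^{\rho(\cdot),p}(\Omega;\R^N)}
\newcommand{\Trho}{T_{\rho(\cdot)}}
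\newcommand{\Srho}{S_{\rho(\cdot)}}
\newcommand{\Cinf}{C^\infty(\overline{\Omega})}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[Local traces via maximal functions]{Local traces for heterogeneous nonlocal gradients via maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the trace theorem of Kreisbeck and Sch\"onberger for Sobolev spaces built on nonlocal gradients whose horizon shrinks to zero at the boundary. The original argument rests on pseudo-differential calculus, a parametrix, and Bessel potential spaces on Lipschitz domains. We replace these tools by a pointwise estimate in terms of the Hardy--Littlewood maximal function. It splits each element of the nonlocal space into a classical Sobolev function and a remainder that obeys a Hardy inequality, and this yields both existence and uniqueness of the trace operator. The only decay condition needed is that the square root of the horizon is Lipschitz, so quadratic decay becomes admissible. As an application, we recover the Poincar\'e inequalities and the existence of minimizers for small horizons.
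\end{abstract}

\maketitle

\section{Introduction}

In a nonlocal model of a solid, each material point interacts with all points within a certain distance, the horizon. Deformations of finite energy may then be discontinuous. This is desirable in the bulk, but it makes it unclear what their boundary values should be. One remedy is to let the horizon depend on the position and tend to zero at the boundary. The first analytical task for such a model is a trace theorem: classical boundary data must be meaningful on the energy space.

For nonlocal hyperelasticity, where the energy depends on a nonlocal gradient, such a theorem was established by Kreisbeck and Sch\"onberger \cite[Theorem~4.5]{KS25} by means of pseudo-differential operators. The purpose of this work is to prove it by elementary real-variable arguments, and under weaker hypotheses.

\subsection{Heterogeneous nonlocal gradients}
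Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $\rho$ a radial kernel supported in the unit ball, and $\delta$ a smooth function on $\Omega$ with $0<\delta\le\dist(\cdot,\partial\Omega)$. The operator introduced in \cite{KS25} acts on $\varphi\in\Cinf$ by
\begin{equation}\label{eq:def}
\Gr\varphi(x)=\delta(x)^{-n}\int_\Omega\frac{\varphi(y)-\varphi(x)}{|y-x|}\,\frac{y-x}{|y-x|}\,\rho\Bigl(\frac{y-x}{\delta(x)}\Bigr)\,dy,\qquad x\in\Omega.
\end{equation}
For $p\in(1,\infty)$, the space $\Hr$ consists of all $u\in L^p(\Omega)$ for which $\Gr u$, taken in the sense of distributions, is $p$-integrable.

\subsection{Background on traces under heterogeneous localization}
For spaces defined by double integrals of $|u(x)-u(y)|^p$, trace theorems go back to Tian and Du \cite{TiD17}; see also \cite{DMT22,Fos21}. Scott and Du \cite{ScD24} treat these spaces with mollifiers of variable radius, a tool studied earlier in \cite{Bur98,HPR20}. They bound the mollified function in $W^{1,p}(\Omega)$ and the mollification error in $L^p(\Omega)$, and they deduce traces and Poincar\'e inequalities from the classical ones. Their seminorm controls differences of $u$ directly. The quantity $\Gr u$ does not, because of the cancellations in \eqref{eq:def}.

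When the horizon is constant, the nonlocal gradient is the classical gradient of a convolution $Q*u$, and $u$ can be recovered from it by dividing by $\widehat Q$ in Fourier space. These facts are known as the translation mechanism and the nonlocal fundamental theorem of calculus \cite{BCM23,CKS23,BMS25}.

For a varying horizon, Kreisbeck and Sch\"onberger rescale $Q$ by $\delta(x)$ at each point $x$ to obtain an averaging operator $\Qcal$, and they define the trace of $u$ as the classical trace of $\Qcal u$. Two things then require proof: that $\Qcal$ maps $\Hr$ into $W^{1,p}(\Omega)$ although it does not commute with $\nabla$, and, for uniqueness, that $W^{1,p}(\Omega)$ is dense in $\Hr$. To this end, they place $\Qcal$ in a H\"ormander class and construct a parametrix, which is transferred to $\Omega$ with Rychkov's extension operator. They then bootstrap, using Bessel potential spaces of positive and negative order, to a fractional embedding that controls the commutator.

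\subsection{Main results}
We keep the operator $\Qcal$ and the definition of the trace from \cite{KS25}, but we use none of the results of that paper. Our assumption on the horizon is that $\sqrt\delta$ is Lipschitz with some constant $L$. This covers all horizons of \cite{KS25}, which decay faster than any power of the distance to $\partial\Omega$; see Remark~\ref{rem:hyp}. The results are as follows.

\begin{itemize}
\item[\textit{(a)}] \textit{A Hardy and commutator estimate} (Lemma~\ref{le:translation}): For all $u\in\Hr$,
\[
L\,\Bigl\lVert\frac{u-\Qcal u}{\sqrt\delta}\Bigr\rVert_{L^p(\Omega)}+\norm{\nabla\Qcal u-\Gr u}_{L^p(\Omega;\R^n)}\le CL^2\norm{u}_{\Hr}.
\]
\item[\textit{(b)}] \textit{The trace theorem} (Theorem~\ref{th:trace}): The classical trace operator has exactly one bounded linear extension $\Trho:\Hr\to W^{1-1/p,p}(\partial\Omega)$, and this extension has a bounded linear right inverse.
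\smallskip
\item[\textit{(c)}] \textit{Density} (Theorem~\ref{th:density}): The space $\Cinf$ is dense in $\Hr$, and $C_c^\infty(\Omega)$ is dense in the kernel of $\Trho$.
\smallskip
\item[\textit{(d)}] \textit{Applications} (Section~\ref{sec:applications}): The embedding of $\Hr$ into $L^p(\Omega)$ is compact. For small $L$, Poincar\'e inequalities hold, and quasiconvex and polyconvex energies have minimizers under local boundary conditions.
\end{itemize}

The main idea is to avoid inverting $\Qcal$. Instead, we fix a point $x$ and freeze the horizon at the value $t=\delta(x)$. The function $Q_t*u$ differs from $\Qcal u$ by an error that carries a factor $|x-y|$ at the point $y$, and this factor compensates for one derivative of any bump function centered at $x$, whatever its width. Hence, all smooth averages of $\nabla(Q_t*u)$ around $x$ are bounded by maximal functions of $\Gr u$ and $u$. Both quantities in \textit{(a)} can be expanded into geometrically convergent series of such averages.

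The compensation just described is the mechanism behind Friedrichs' lemma \cite{Fri44}, and the series is a dyadic version of the nonlocal fundamental theorem of calculus. Bounding averages of variable radius by the maximal function is standard, cf.~\cite[Section~3]{BPV15}, and the way we use \textit{(a)} parallels \cite{ScD24}. Beyond basic Fourier and functional analysis, the proofs of \textit{(a)}--\textit{(c)} need only the maximal theorem and the classical theory of $W^{1,p}(\Omega)$. The pseudo-differential approach gives further information that we neither use nor reprove, such as an approximate inverse of $\Qcal$ and embeddings into Bessel potential spaces.

\subsection{Structure of the manuscript}
Section~\ref{sec:prelim} lists the classical tools and the properties of the kernel. Section~\ref{sec:gradients} contains the freezing argument and the pointwise estimate. The trace and density theorems follow in Section~\ref{sec:spaces}. Section~\ref{sec:applications}, which is not needed for them, treats the applications.

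\section{Preliminaries}\label{sec:prelim}

\subsection{General notation and classical tools}
We fix $p\in(1,\infty)$ and a bounded, connected Lipschitz domain $\Omega\subset\R^n$, and we set $d:=\dist(\cdot,\R^n\setminus\Omega)$. Functions on $\Omega$ are extended by zero, and $\norm{\cdot}_p$ is the norm of $L^p(\Omega)$. For a function $k$ on $\R^n$ and $t>0$, let $k_t:=t^{-n}k(\cdot/t)$; by $\nabla k_t$ we mean the gradient of $k_t$. We write $\widehat k(\xi)=\int k(z)e^{-2\pi iz\cdot\xi}\,dz$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Unless stated otherwise, constants $c,C>0$ depend only on $\Omega$, $p$ and $\rho$.

Let $Mu(x):=\sup_{r>0}|B_r(x)|^{-1}\int_{B_r(x)}|u|\,dy$ be the maximal function. We use three facts from \cite[Chapter~I, Theorem~1 and Chapter~III, Theorem~2]{Ste70}. First, $M$ is bounded on $L^p(\R^n)$. Second, if $\Phi\ge0$ is radially decreasing and integrable, then
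\begin{equation}\label{eq:max}
(\Phi_t*|u|)(x)\le\norm{\Phi}_{L^1(\R^n)}\,Mu(x)\qquad\text{for all $x\in\R^n$ and $t>0$.}
\end{equation}
Third, $\eta_s*u\to u$ a.e.\ as $s\to0$ if $u\in L^p(\R^n)$ and $\eta\in\Scal(\R^n)$ has integral one.

We also recall that $\Cinf$ is dense in $W^{1,p}(\Omega)$ and that there is a bounded linear trace operator $T:W^{1,p}(\Omega)\to W^{1-1/p,p}(\partial\Omega)$, which acts by restriction on functions that are continuous up to the boundary. It has a bounded linear right inverse, and its kernel $W^{1,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$; see \cite{Gag57,Leo17}.

\subsection{Nonlocal gradients}
Let $\rho=\bar\rho(|\cdot|)\ge0$ be integrable and vanish outside $B_1(0)$, and put $f(r):=r^{n-2}\bar\rho(r)$. We assume that there are $\eps,\lambda\in(0,1)$ and $\iota>0$ with the following properties:
\begin{itemize}
\item[(H0)] $\inf_{(0,\eps]}\bar\rho>0$ and $\int_{\R^n}\rho\,dz=n$;
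\item[(H1)] $f$ is decreasing on $(0,\infty)$, and $r^\iota f(r)$ is decreasing on $(0,\eps)$;
\item[(H2)] $f\in C^\infty(0,\infty)$, and $|f^{(k)}(r)|\le C_kr^{-k}f(r)$ for all $k\in\N$ and $r\in(0,\eps)$;
\item[(H3)] $r^{1+\lambda}f(r)\ge c\,s^{1+\lambda}f(s)$ for $0<r\le s<\eps$.
\end{itemize}
These are the hypotheses (H0)--(H3) of \cite{KS25}. The further hypothesis (H4) made there will not be needed. Define
\[
Q(z):=\int_{|z|}^\infty\frac{\bar\rho(r)}{r}\,dr\qquad\text{and}\qquad A:=\rho-nQ.
\]
The function $Q\ge 0$ is radially decreasing, vanishes outside $B_1(0)$, and has integral one by Fubini's theorem. Since $\nabla Q_t(z)=-\rho_t(z)z/|z|^2$ for $z\neq0$, an integration by parts gives the known formula \cite[Proposition~2.6]{BMS25}
\begin{equation}\label{eq:conv}
\int_{\R^n}\frac{\varphi(x+z)-\varphi(x)}{|z|}\,\frac{z}{|z|}\,\rho_t(z)\,dz=(Q_t*\nabla\varphi)(x)\qquad\text{for $\varphi\in C^\infty(\R^n)$.}
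\end{equation}
Direct differentiation shows that
\begin{equation}\label{eq:dt}
t\,\partial_tQ_t(z)=A_t(z)\quad\text{for $z\ne0$,}\qquad\text{and hence}\qquad \widehat A(\xi)=\xi\cdot\nabla\widehat Q(\xi).
\end{equation}
As $\bar\rho(r)/r=r^{1-n}f(r)$ is decreasing, we have $\rho(z)\le2Q(z/2)$. Therefore, \eqref{eq:max} and an integration of \eqref{eq:dt} yield, for all $s,t>0$ and at every point where $Mu$ is finite,
\begin{equation}\label{eq:basic}
(Q_t+\rho_t+|A_t|)*|u|\le CMu\qquad\text{and}\qquad|Q_t*u-Q_s*u|\le C\,\Bigl|\log\frac ts\Bigr|\,Mu.
\end{equation}

The following bounds are due to Bellido, Mora-Corral and Sch\"onberger \cite{BMS25}. We include a short proof so that the paper is self-contained.

\begin{lemma}[Fourier bounds]\label{le:fourier}
For all $\xi\in\R^n$ and $\alpha\in\N_0^n$,
\[
c\langle\xi\rangle^{\lambda-1}\le\widehat Q(\xi)\le1\qquad\text{and}\qquad|\partial^\alpha\widehat Q(\xi)|\le C_\alpha\langle\xi\rangle^{-|\alpha|}\widehat Q(\xi).
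\]
\end{lemma}

\begin{proof}
The function $\widehat Q=q(|\cdot|)$ is smooth, real and radial, with $\widehat Q\le\widehat Q(0)=1$. Set
\[
J(s):=\frac1{4\pi^2}\int_{\partial B_1(0)}\bigl(1-\cos(2\pi s\theta_1)\bigr)\,d\Hcal^{n-1}(\theta)\qquad\text{and}\qquad\nu(r):=-rf'(r)\ge0.
\]
Then $0\le J(s)\le C\min\{1,s^2\}$, and $J(s)>0$ for small $s>0$. For $\tau>0$, formula \eqref{eq:conv} with $\varphi(y)=\sin(2\pi\tau y_1)$, $x=0$ and $t=1$ reads $\tau q(\tau)=\int_0^\infty f(r)J'(\tau r)\,dr$ in polar coordinates. Since $r^2f(r)\le2\int_0^rsf(s)\,ds\to0$ as $r\to0$, integration by parts gives
\begin{equation}\label{eq:psi}
\Psi(\tau):=\tau^2q(\tau)=\int_0^\infty\nu(r)J(\tau r)\,\frac{dr}r=\int_0^\infty\nu\Bigl(\frac s\tau\Bigr)J(s)\,\frac{ds}s.
\end{equation}
By (H1), $\nu\ge\iota f$ on $(0,\eps)$, and by (H0) and (H3), $f(r)\ge cr^{-1-\lambda}$ on $(0,\eps/2)$. Thus
\[
\Psi(\tau)\ge c\,\tau^{1+\lambda}\int_0^{\eps\tau/2}s^{-2-\lambda}J(s)\,ds>0,
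\]
which proves the lower bound.

Next, let $\nu^{[k]}:=(-r\partial_r)^k\nu$. By (H2), $|\nu^{[k]}|\le C_kf\le C_k\nu/\iota$ on $(0,\eps)$. Moreover, $\nu^{[k]}$ is bounded on $[\eps,1]$ and vanishes on $(1,\infty)$. Because $f$ is decreasing and $rf(r)$ is integrable, we may differentiate under the last integral in \eqref{eq:psi}, and we obtain
\[
|(\tau\partial_\tau)^k\Psi(\tau)|=\Bigl|\int_0^\infty\nu^{[k]}(r)J(\tau r)\,\frac{dr}r\Bigr|\le C_k\bigl(\Psi(\tau)+1\bigr)\le C_k\Psi(\tau)\qquad\text{for $\tau\ge1$.}
\]
Hence $|q^{(k)}(\tau)|\le C_k\tau^{-k}q(\tau)$ for $\tau\ge1$, and the chain rule gives the derivative bounds for $|\xi|\ge1$. For $|\xi|\le1$, they hold because $\widehat Q$ is smooth and positive.
\end{proof}

\section{Heterogeneous horizon nonlocal gradients}\label{sec:gradients}

\subsection{Definition and first properties}
From now on, the horizon $\delta\in C^\infty(\Omega)$, extended by zero, is assumed to satisfy
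\begin{equation}\label{eq:horizon}
0<\delta\le d\ \text{ in $\Omega$,}\qquad h:=\sqrt\delta\ \text{ is Lipschitz on $\R^n$ with constant $L$.}
\end{equation}
In particular, $h\le Ld$ and $|\nabla\log\delta|\le2L/h$ in $\Omega$.

\begin{remark}\label{rem:hyp}
In \cite{KS25}, the second condition in \eqref{eq:horizon} is replaced by the requirement that $\delta\in C^\infty(\R^n)$ and $|\partial^\alpha\delta|\le C_{\alpha,\gamma}\delta^{1-\gamma}$ for all $\alpha\in\N_0^n$ and $\gamma\in(0,1)$. The case $|\alpha|=1$, $\gamma=1/2$ bounds $\nabla\sqrt{\delta+s}$ uniformly in $s>0$, and therefore implies \eqref{eq:horizon}. Condition \eqref{eq:horizon} also admits horizons comparable to $d^2$, such as a small multiple of the square of a regularized distance.
\end{remark}

For $u\in L^p(\Omega)$ and a.e.\ $x\in\Omega$, we define
\[
\Qcal u(x):=(Q_{\delta(x)}*u)(x)\qquad\text{and}\qquad\Ccal u(x):=(A_{\delta(x)}*u)(x)\,\nabla\log\delta(x).
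\]
By \eqref{eq:basic},
\begin{equation}\label{eq:crude}
|\Qcal u|\le CMu\qquad\text{and}\qquad|\Ccal u|\le C\,\frac Lh\,Mu,
\end{equation}
so $\Qcal$ is bounded on $L^p(\Omega)$ and $\Ccal:L^p(\Omega)\to L^p_{\rm loc}(\Omega;\R^n)$ is continuous.

These operators only involve values in $B_{\delta(x)}(x)\subset\Omega$. For $\varphi\in\Cinf$, we can thus compute them from a smooth extension of $\varphi$, and \eqref{eq:conv}, \eqref{eq:dt} and the chain rule give
\begin{equation}\label{eq:smooth}
\Gr\varphi=\Qcal\nabla\varphi=\nabla\Qcal\varphi-\Ccal\varphi.
\end{equation}

\begin{definition}[Heterogeneous nonlocal gradient]\label{def:grad}
For $u\in L^p(\Omega)$, let
\[
\Gr u:=\nabla\Qcal u-\Ccal u\in\Dcal'(\Omega;\R^n).
\]
\end{definition}

This is the unique continuous extension of \eqref{eq:def} to a map $L^p(\Omega)\to\Dcal'(\Omega;\R^n)$. The definition by duality in \cite[Definition~3.4]{KS25} is such an extension as well, so the two notions coincide.

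\subsection{Freezing the horizon}
In this subsection, $u\in L^p(\Omega)$ is such that $\Gr u\in L^p(\Omega;\R^n)$. Then $\Qcal u\in W^{1,p}_{\rm loc}(\Omega)$ by Definition~\ref{def:grad}. The estimates will be expressed through the function
\[
G_u:=M(\Gr u)+\frac Lh\,M(Mu)\qquad\text{on $\Omega$.}
\]
For $\phi\in\Scal(\R^n)$, we write $[\phi]:=\sup_{z}\,(1+|z|)^{n+1}\bigl(|\phi(z)|+|z||\nabla\phi(z)|\bigr)$.

\begin{lemma}[Freezing lemma]\label{le:freeze}
For all $x\in\Omega$, $\phi\in\Scal(\R^n)$ and $s>0$,
\[
\bigl|(\nabla\phi_s*Q_{\delta(x)}*u)(x)\bigr|\le C\,[\phi]\,G_u(x).
\]
\end{lemma}

\begin{proof}
Fix $x$, and set $t:=\delta(x)$ and $r:=h(x)/(2L)$. On $\overline{B_r(x)}$, we have $h\ge h(x)/2=Lr$. Hence, this ball lies in $\Omega$, and $|\nabla\log\delta|\le2/r$ on it. With the cut-off function $\chi(y):=\max\{0,1-|x-y|/r\}$, we split
\[
Q_t*u=V+R,\qquad V:=\chi\,\Qcal u,\qquad R:=(1-\chi)\,(Q_t*u)+\chi\,(Q_t*u-\Qcal u).
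\]
Then $V\in W^{1,p}(\R^n)$ with $\nabla V=\chi\Gr u+\chi\,\Ccal u+\Qcal u\,\nabla\chi$. We estimate $\nabla V$ by \eqref{eq:crude}. For $R$, we use \eqref{eq:basic}, noting that $1-\chi(y)\le|x-y|/r$ on $\R^n$ and $|\log(t/\delta(y))|\le2|x-y|/r$ on $B_r(x)$. This gives, for a.e.\ $y\in\R^n$,
\[
|\nabla V(y)|\le|\Gr u(y)|+\frac Cr\,Mu(y)\qquad\text{and}\qquad|R(y)|\le\frac Cr\,|x-y|\,Mu(y).
\]
With $\Phi(z):=(1+|z|)^{-n-1}$, we have $|\phi_s(z)|+|z||\nabla\phi_s(z)|\le[\phi]\,\Phi_s(z)$. Consequently,
\[
|(\nabla\phi_s*Q_t*u)(x)|=|(\phi_s*\nabla V)(x)+(\nabla\phi_s*R)(x)|\le[\phi]\,\Bigl(\Phi_s*\Bigl(|\Gr u|+\frac CrMu\Bigr)\Bigr)(x),
\]
and \eqref{eq:max} finishes the proof.
\end{proof}

With the horizon frozen, it remains to solve a problem with constant coefficients.

\begin{proposition}[Pointwise estimate]\label{prop:pointwise}
For a.e.\ $x\in\Omega$,
\[
|u(x)-\Qcal u(x)|+|(A_{\delta(x)}*u)(x)|\le C\,\delta(x)\,G_u(x).
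\]
\end{proposition}

\begin{proof}
Let $\Kcal_tu$ stand for either $u-Q_t*u$ or $A_t*u$. Then $\Kcal_t$ has the Fourier multiplier $m(t\xi)$, where $m=1-\widehat Q$ or $m=\xi\cdot\nabla\widehat Q$, respectively. We factor
\[
m(\xi)=2\pi i\,\xi\cdot b(\xi)\,\widehat Q(\xi)\qquad\text{with}\qquad b(\xi):=\frac{m(\xi)}{2\pi i\,|\xi|^2\,\widehat Q(\xi)}\,\xi.
\]
Since $Q$ is radial with compact support and $m(0)=0$, the function $m$ is a power series in $|\xi|^2$ without constant term. Thus $b$ is smooth on $\R^n$, and Lemma~\ref{le:fourier} gives
\begin{equation}\label{eq:b}
|\partial^\alpha b(\xi)|\le C_\alpha\langle\xi\rangle^{-\lambda-|\alpha|}.
\end{equation}

Fix $\eta\in\Scal(\R^n)$ with $\widehat\eta\in C_c^\infty(B_2(0))$ and $\widehat\eta=1$ on $B_1(0)$, and define vector fields $\phi^j$ by
\[
\widehat{\phi^0}:=b\,\widehat\eta\qquad\text{and}\qquad\widehat{\phi^j}(\xi):=b(2^j\xi)\bigl(\widehat\eta(\xi)-\widehat\eta(2\xi)\bigr)\quad\text{for $j\ge1$.}
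\]
For $j\ge1$, the functions $2^{j\lambda}\widehat{\phi^j}$ are supported in $\{1/2\le|\xi|\le2\}$, so by \eqref{eq:b} they form a bounded sequence in the Schwartz space. Hence $[\phi^j]\le C2^{-j\lambda}$ for all $j\ge0$. Moreover, $\sum_{j=0}^\ell\widehat{\phi^j}(2^{-j}\xi)=b(\xi)\widehat\eta(2^{-\ell}\xi)$ by telescoping. Comparing Fourier multipliers, we obtain for every $t>0$ and $\ell\in\N$ the following identity between continuous functions:
\begin{equation}\label{eq:sum}
\Kcal_t(\eta_{2^{-\ell}t}*u)=t\sum_{j=0}^\ell\bigl(\Div\phi^j_{2^{-j}t}\bigr)*Q_t*u.
\end{equation}

Now take $x\in\Omega$ such that $M(Mu)(x)<\infty$ and $(\eta_s*u)(x)\to u(x)$ as $s\to0$, which is true for a.e.\ $x$. We evaluate \eqref{eq:sum} at $x$ with $t=\delta(x)$. By Lemma~\ref{le:freeze}, applied to the components of $\phi^j$, the $j$-th term of the sum has modulus at most $C2^{-j\lambda}G_u(x)$. The right-hand side is therefore bounded by $C\delta(x)G_u(x)$, uniformly in $\ell$. As $\ell\to\infty$, the left-hand side tends to $\Kcal_tu(x)$ by dominated convergence. Indeed, $\eta_s*u\to u$ a.e., $|\eta_s*u|\le CMu$, and $((Q_t+|A_t|)*Mu)(x)\le CM(Mu)(x)<\infty$.
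\end{proof}

\section{Heterogeneous nonlocal Sobolev spaces}\label{sec:spaces}

As in \cite[Definition~4.1]{KS25}, let
\[
\Hr:=\{u\in L^p(\Omega):\Gr u\in L^p(\Omega;\R^n)\},\qquad\norm{u}_{\Hr}:=\norm{u}_p+\norm{\Gr u}_p.
\]
The map $u\mapsto(u,\Gr u)$ identifies $\Hr$ with a closed subspace of $L^p(\Omega;\R^{1+n})$, so $\Hr$ is a reflexive Banach space. By \eqref{eq:smooth}, we have $\norm{\Gr\varphi}_p\le C\norm{\nabla\varphi}_p$ for $\varphi\in\Cinf$. By approximation, this gives the continuous embedding
\begin{equation}\label{eq:embedding}
W^{1,p}(\Omega)\hookrightarrow\Hr.
\end{equation}
The pointwise estimate lets us pass in the opposite direction.

\begin{lemma}[Translation to classical Sobolev spaces]\label{le:translation}
For all $u\in\Hr$,
\[
\norm{(u-\Qcal u)/h}_p\le CL\norm{u}_{\Hr}\qquad\text{and}\qquad\norm{\nabla\Qcal u-\Gr u}_p\le CL^2\norm{u}_{\Hr}.
\]
In particular, $\Qcal:\Hr\to W^{1,p}(\Omega)$ is bounded.
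\end{lemma}

\begin{proof}
Since $h\le L\diam\Omega$, the maximal theorem gives
\begin{equation}\label{eq:hG}
\norm{hG_u}_p\le CL\norm{u}_{\Hr}.
\end{equation}
Recall that $\delta=h^2$ and $|\nabla\log\delta|\le2L/h$. Proposition~\ref{prop:pointwise} therefore shows that $|u-\Qcal u|/h\le ChG_u$ and $|\nabla\Qcal u-\Gr u|=|\Ccal u|\le CLhG_u$ a.e.\ in $\Omega$.
\end{proof}

\subsection{Traces}
We can now prove \cite[Theorem~4.5]{KS25}, assuming only (H0)--(H3) and \eqref{eq:horizon}.

\begin{theorem}[Trace theorem]\label{th:trace}
There is exactly one bounded linear operator $\Trho:\Hr\to W^{1-1/p,p}(\partial\Omega)$ with
\[
\Trho u=Tu\qquad\text{for all $u\in W^{1,p}(\Omega)$.}
\]
It has a bounded linear right inverse $\Srho:W^{1-1/p,p}(\partial\Omega)\to\Hr$.
\end{theorem}

\begin{proof}
The operator $\Trho:=T\Qcal$ is bounded by Lemma~\ref{le:translation}. For $\varphi\in\Cinf$, the function $\Qcal\varphi$ is continuous in $\Omega$, and $|\Qcal\varphi-\varphi|\le\delta\sup_\Omega|\nabla\varphi|$. It thus extends continuously to $\overline\Omega$ with the same boundary values as $\varphi$, that is, $\Trho\varphi=T\varphi$. By \eqref{eq:embedding} and the density of $\Cinf$ in $W^{1,p}(\Omega)$, it follows that $\Trho=T$ on $W^{1,p}(\Omega)$. Again by \eqref{eq:embedding}, every bounded linear right inverse of $T$ serves as $\Srho$. Uniqueness is a consequence of Theorem~\ref{th:density}\,$(i)$, whose proof does not involve traces.
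\end{proof}

\subsection{Density results}
The next statement corresponds to \cite[Theorem~4.7]{KS25}. The first estimate of Lemma~\ref{le:translation} allows us to cut off near the boundary, and the freezing lemma allows us to mollify in the interior.

\begin{theorem}[Density of smooth functions]\label{th:density}
\leavevmode
\begin{itemize}
\item[$(i)$] $\Cinf$ is dense in $\Hr$.
\item[$(ii)$] $C_c^\infty(\Omega)$ is dense in $\{u\in\Hr:\Trho u=0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y$ be the closure of $C_c^\infty(\Omega)$ in $\Hr$. Since $\Hr$ is reflexive and $Y$ is weakly closed, the $L^p$-limit of any sequence in $Y$ that is bounded in $\Hr$ belongs to $Y$.

\smallskip
\textit{Step 1: If $w\in\Hr$ has compact support in $\Omega$, then $w\in Y$.}
Let $\omega$ be a standard mollifier, and choose $a>0$ such that $\omega_s*w$ is supported in $\{d\ge2a\}$ for all small $s$. If $d(x)<a$, then $B_{\delta(x)}(x)$ misses this set, so $\Gr(\omega_s*w)(x)=0$. If $d(x)\ge a$, then \eqref{eq:smooth} and Lemma~\ref{le:freeze} give
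\[
|\Gr(\omega_s*w)(x)|=|(\nabla\omega_s*Q_{\delta(x)}*w)(x)|\le CG_w(x).
\]
By \eqref{eq:hG}, $G_w$ is $p$-integrable on the compact set $\{d\ge a\}$. Hence, the functions $\omega_s*w\in C_c^\infty(\Omega)$ are bounded in $\Hr$, and they converge to $w$ in $L^p(\Omega)$ as $s\to0$.

\smallskip
\textit{Step 2: If $w\in\Hr$ and $w/h\in L^p(\Omega)$, then $w\in Y$.}
For $\zeta\in C_c^\infty(\Omega)$, we have the product rule
\begin{equation}\label{eq:leibniz}
\Gr(\zeta w)(x)=\zeta(x)\Gr w(x)+\int_\Omega\frac{\zeta(y)-\zeta(x)}{|y-x|}\,\frac{y-x}{|y-x|}\,w(y)\,\rho_{\delta(x)}(y-x)\,dy.
\end{equation}
For $w\in\Cinf$, this is immediate from \eqref{eq:def}. It extends to $w\in L^p(\Omega)$ because each term is continuous from $L^p(\Omega)$ to $\Dcal'(\Omega;\R^n)$, the last one by \eqref{eq:basic}.

Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Then $|\vartheta(s)-\vartheta(t)|\le C|s-t|/s$ for $s,t>0$. For $s\le3$, this follows from Lipschitz continuity. For $s>3$, the left-hand side vanishes unless $t<2$, in which case $|s-t|/s\ge1/3$. The functions $\zeta^k:=\vartheta(kh)\in C_c^\infty(\Omega)$, $k\in\N$, therefore satisfy $|\zeta^k(y)-\zeta^k(x)|\le CL|y-x|/h(y)$ for $x,y\in\Omega$. By \eqref{eq:leibniz} and \eqref{eq:basic},
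\[
|\Gr(\zeta^kw)|\le|\Gr w|+CL\,M(w/h).
\]
Thus, the functions $\zeta^kw$ are bounded in $\Hr$. They lie in $Y$ by Step~1 and converge to $w$ in $L^p(\Omega)$.

\smallskip
\textit{Step 3: Conclusion.}
Let $u\in\Hr$. By Lemma~\ref{le:translation}, \eqref{eq:embedding} and Step~2,
\[
u=\Qcal u+(u-\Qcal u)\qquad\text{with}\qquad\Qcal u\in W^{1,p}(\Omega)\quad\text{and}\quad u-\Qcal u\in Y.
\]
The first summand is a limit of functions in $\Cinf$ with respect to $W^{1,p}(\Omega)$, and hence with respect to $\Hr$. This proves $(i)$. If $\Trho u=0$, then $\Qcal u\in W^{1,p}_0(\Omega)\subset Y$, which proves $(ii)$.
\end{proof}

\section{Applications to heterogeneous nonlocal variational problems}\label{sec:applications}

The proof of the trace theorem is now complete. We close by showing that the same estimates supply what is needed for the direct method.

\subsection{Compactness and Poincar\'e inequalities}

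\begin{proposition}[Compact embedding]\label{prop:compact}
The embedding of $\Hr$ into $L^p(\Omega)$ is compact.
\end{proposition}

\begin{proof}
Let $\mathcal R_\ell u(x)$ be the left-hand side of \eqref{eq:sum} at $x$, for $m=1-\widehat Q$ and $t=\delta(x)$. Summing only over $j>\ell$ in the proof of Proposition~\ref{prop:pointwise} gives
\[
|u-\Qcal u-\mathcal R_\ell u|\le C2^{-\ell\lambda}\delta G_u\le C2^{-\ell\lambda}hG_u\qquad\text{a.e.\ in $\Omega$.}
\]
On $U_\ell:=\{h>2^{-\ell\lambda}\}$, the integral operator $\mathcal R_\ell$ has a bounded kernel. On $\Omega\setminus U_\ell$, Proposition~\ref{prop:pointwise} gives $|u-\Qcal u|\le C2^{-\ell\lambda}hG_u$.

Now let $u_k\rightharpoonup0$ in $\Hr$. Then $\mathcal R_\ell u_k\to0$ pointwise and boundedly on $U_\ell$, so that
\[
\limsup_{k\to\infty}\norm{u_k-\Qcal u_k}_p\le C2^{-\ell\lambda}\sup_k\norm{hG_{u_k}}_p\qquad\text{for every $\ell$.}
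\]
The supremum is finite by \eqref{eq:hG}, so $u_k-\Qcal u_k\to0$ in $L^p(\Omega)$. Finally, $\Qcal u_k\to0$ in $L^p(\Omega)$ by Lemma~\ref{le:translation} and Rellich's theorem.
\end{proof}

\begin{proposition}[Poincar\'e inequalities]\label{prop:poincare}
There is $L_0=L_0(\Omega,p,\rho)>0$ such that the following holds if $L\le L_0$. Let $\Lambda u$ be the mean of $u$ over a set $U\subset\Omega$ of positive measure, or the mean of $\Trho u$ over a Borel set $\Gamma\subset\partial\Omega$ with $\Hcal^{n-1}(\Gamma)>0$. Then there is a constant $C_\Lambda$ such that
\[
\norm{u}_p\le C_\Lambda\norm{\Gr u}_p\qquad\text{for all $u\in\Hr$ with $\Lambda u=0$.}
\]
\end{proposition}

\begin{proof}
Let $\bar u$ be the mean of $u$ over $\Omega$ and $w:=u-\bar u$, so that $\Gr w=\Gr u$. The classical Poincar\'e--Wirtinger inequality for $\Qcal w$ and Lemma~\ref{le:translation} yield
\[
\norm{w}_p\le2\norm{w-\Qcal w}_p+C\norm{\nabla\Qcal w}_p\le C\norm{\Gr u}_p+CL^2\norm{w}_{\Hr}.
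\]
If $CL^2\le1/2$, we can absorb the last term and obtain $\norm{w}_{\Hr}\le C\norm{\Gr u}_p$. Since $\Lambda$ is bounded on $\Hr$ and $\bar u=-\Lambda w$, the claim follows.
\end{proof}

\begin{remark}
Multiplying $\delta$ by $\sigma\in(0,1)$ multiplies $L$ by $\sqrt\sigma$. So $L\le L_0$ holds for every fixed profile once the maximum of $\delta$ is small enough. This is the type of condition, called mild variation, under which the inequalities are proved in \cite[Corollary~4.19]{KS25}. Neither threshold is explicit, and we do not compare their sizes.
\end{remark}

\subsection{Existence of minimizers}
The last result is the counterpart of \cite[Corollary~5.3 and Remark~5.4]{KS25}, and the reduction to classical gradients in its proof follows that paper. Let $X$ be the set of all $u\in\Hrm$ with $\int_\Omega u\,dx=0$, or the set of all $u\in\Hrm$ with $\Trho u=g$ on $\Gamma$. Here, $g\in W^{1-1/p,p}(\partial\Omega;\R^N)$, and $\Gamma$ is as in Proposition~\ref{prop:poincare}.

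\begin{corollary}[Existence of minimizers]
Let $L\le L_0$, and let $W:\Omega\times\R^{N\times n}\to\R\cup\{\infty\}$ be a Carath\'eodory integrand with $W(x,F)\ge c_0|F|^p-C_0$ for some $c_0,C_0>0$. Assume that one of the following holds for a.e.\ $x\in\Omega$:
\begin{itemize}
\item[$(i)$] $W(x,\cdot)$ is quasiconvex and $W(x,\cdot)\le C_0(1+|\cdot|^p)$;
\item[$(ii)$] $W(x,\cdot)$ is a convex, lower semicontinuous function of the minors, and $p>\min\{N,n\}$.
\end{itemize}
Then, for every bounded linear functional $\mathcal L$ on $\Hrm$, the energy $u\mapsto\int_\Omega W(x,\Gr u)\,dx-\mathcal Lu$ attains its infimum on $X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:trace}, $X$ is a non-empty, closed affine subspace, and we may assume that the energy is finite somewhere on $X$. By Proposition~\ref{prop:poincare}, there is a minimizing sequence with $u_k\rightharpoonup u\in X$. Then $\Qcal u_k\rightharpoonup\Qcal u$ in $W^{1,p}(\Omega;\R^N)$ by Lemma~\ref{le:translation}, and $\Ccal u_k\to\Ccal u$ in measure by Proposition~\ref{prop:compact} and \eqref{eq:crude}.

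Along a subsequence, $(\nabla\Qcal u_k)_k$ generates a gradient Young measure $(\mu_x)_{x\in\Omega}$, and $(\Gr u_k)_k$ generates its translate by $-\Ccal u$. Since $W$ is bounded below, \cite[Theorem~8.6 and Corollary~8.7]{FoL07} give
\[
\liminf_{k\to\infty}\int_\Omega W(x,\Gr u_k)\,dx\ge\int_\Omega\int_{\R^{N\times n}}W(x,F-\Ccal u(x))\,d\mu_x(F)\,dx.
\]
For a.e.\ $x$, the inequality $\int\psi\,d\mu_x\ge\psi(\nabla\Qcal u(x))$ holds for all quasiconvex $\psi$ of $p$-growth \cite[Theorem~7.15]{Rin18}. In case $(i)$, we apply it to $W(x,\cdot-\Ccal u(x))$. In case $(ii)$, we apply it to the minors of $F-\Ccal u(x)$ and to their negatives, and then use Jensen's inequality. In both cases, the inner integral is at least $W(x,\Gr u(x))$. Since $\mathcal Lu_k\to\mathcal Lu$, the function $u$ is a minimizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM23}
J.~C. Bellido, J.~Cueto, and C.~Mora-Corral.
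Non-local gradients in bounded domains motivated by continuum mechanics: fundamental theorem of calculus and embeddings.
{\em Adv. Nonlinear Anal.}, 12(1):Paper No. 20220316, 2023.

\bibitem{BMS25}
J.~C. Bellido, C.~Mora-Corral, and H.~Sch\"onberger.
Nonlocal gradients: Fundamental theorem of calculus, Poincar\'e inequalities, and embeddings.
{\em J. Lond. Math. Soc. (2)}, 112(2):Paper No. e70277, 2025.

\bibitem{BPV15}
P.~Bousquet, A.~C. Ponce, and J.~Van~Schaftingen.
Strong density for higher order Sobolev spaces into compact manifolds.
{\em J. Eur. Math. Soc.}, 17(4):763--817, 2015.

\bibitem{Bur98}
V.~I. Burenkov.
{\em Sobolev spaces on domains}.
Teubner, Stuttgart, 1998.

\bibitem{CKS23}
J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger.
A variational theory for integral functionals involving finite-horizon fractional gradients.
{\em Fract. Calc. Appl. Anal.}, 26(5):2001--2056, 2023.

\bibitem{DMT22}
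Q.~Du, T.~Mengesha, and X.~Tian.
Fractional Hardy-type and trace theorems for nonlocal function spaces with heterogeneous localization.
{\em Anal. Appl. (Singap.)}, 20(3):579--614, 2022.

\bibitem{FoL07}
I.~Fonseca and G.~Leoni.
{\em Modern methods in the calculus of variations: $L^p$ spaces}.
Springer, New York, 2007.

\bibitem{Fos21}
M.~Foss.
Traces on general sets in $\R^n$ for functions with no differentiability requirements.
{\em SIAM J. Math. Anal.}, 53(4):4212--4251, 2021.

\bibitem{Fri44}
K.~O. Friedrichs.
The identity of weak and strong extensions of differential operators.
{\em Trans. Amer. Math. Soc.}, 55:132--151, 1944.

\bibitem{Gag57}
E.~Gagliardo.
Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili.
{\em Rend. Sem. Mat. Univ. Padova}, 27:284--305, 1957.

\bibitem{HPR20}
M.~Hinterm\"uller, K.~Papafitsoros, and C.~N. Rautenberg.
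Variable step mollifiers and applications.
{\em Integral Equations Operator Theory}, 92:Paper No. 53, 2020.

\bibitem{KS25}
C.~Kreisbeck and H.~Sch\"onberger.
Local boundary conditions in nonlocal hyperelasticity via heterogeneous horizons.
{\em Preprint, arXiv:2509.03468}, 2025.

\bibitem{Leo17}
G.~Leoni.
{\em A first course in Sobolev spaces}.
American Mathematical Society, Providence, RI, second edition, 2017.

\bibitem{Rin18}
F.~Rindler.
{\em Calculus of variations}.
Springer, Cham, 2018.

\bibitem{ScD24}
J.~M. Scott and Q.~Du.
Nonlocal problems with local boundary conditions I: Function spaces and variational principles.
{\em SIAM J. Math. Anal.}, 56(3):4185--4222, 2024.

\bibitem{Ste70}
E.~M. Stein.
{\em Singular integrals and differentiability properties of functions}.
Princeton University Press, Princeton, NJ, 1970.

\bibitem{TiD17}
X.~Tian and Q.~Du.
Trace theorems for some nonlocal function spaces with heterogeneous localization.
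{\em SIAM J. Math. Anal.}, 49(2):1621--1644, 2017.

\end{thebibliography}
\end{document}
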